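\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Gaussian averaging and the Schwartz complex of a Nash stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakellaridis attached a complex of Schwartz measures to each presentation of a Nash stack. He proved that, up to canonical homotopy equivalence, it depends only on the stack and is functorial for smooth morphisms. We give a short proof of this theorem over every local field. The analysis reduces to an estimate for the normalized Gaussian on the fibers of a submersion, and the homological algebra to the prism identity.
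\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Starting from a suggestion of Bernstein for quotient stacks, Sakellaridis \cite{S1} extended the notion of Schwartz measure from Nash manifolds to Nash stacks. A presentation $X\to\fX$ gives a complex
\begin{equation}\label{complex}
\cdots\to\cS(X\times_\fX X\times_\fX X)\to\cS(X\times_\fX X)\to\cS(X)\to0,
\end{equation}
and the Schwartz space of $\fX$ is the Hausdorff quotient of its zeroth homology. The definition rests on \cite[Theorem 3.3.1]{S1}: the complex is independent of the presentation, and functorial for smooth morphisms of stacks. The erratum \cite{S2}, prompted by Aizenbud, Carmeli and Gourevitch, repairs the proof and strengthens the conclusion from quasi-isomorphism to homotopy equivalence. This note proves that stronger form. The global part of \cite{S1}, on asymptotically finite functions and orbital integrals, is a separate subject and is not treated here.

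The proof in \cite{S1,S2} has an analytic and a homological half. The first contracts the \v Cech complex of a surjective submersion $p:X\to Y$ by inserting a measure of mass one along the fibers. That measure is built from Nash sections over a finite open cover \cite[Appendix A]{AG2}, Nash tubular neighborhoods of those sections, and a tempered partition of unity \cite{AG1}. The second half compares two presentations through a double complex, and then checks that automorphisms of their fiber product do not affect the result.

I keep the idea of a fiberwise measure of mass one, but replace its construction by a formula. For $X$ closed in $\RR^N$, with $dv$ the Riemannian volume on the fiber $X_y$, take
\begin{equation}\label{gauss}
\kappa_y=\frac{e^{-|x|^2}\,dv(x)}{\int_{X_y}e^{-|x|^2}\,dv(x)}.
\end{equation}
The denominator may be exponentially small as a function of $y$. This is harmless, because it is at least the maximum of $e^{-|x|^2}$ on $X_y$ divided by a polynomial. No sections or tubular neighborhoods are needed, and nothing has to be glued.

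The double complex can be dropped as well. The comparison map $c$ between the complexes of two presentations $X,Y$ is characterized by one property: $c\circ a_!$ is homotopic to $b_!$ for every diagram of submersions $X\xleftarrow{a}W\xrightarrow{b}Y$ over $\fX$. Its existence is the one-line computation \eqref{key}. Its invertibility, its independence of choices and its functoriality follow from the characterization.

Several ingredients are old. The continuity of push-forward for Schwartz measures, which I reprove, and its surjectivity for a surjective submersion are due to Aizenbud and Gourevitch \cite[Appendix B]{AG3}. The volume bound in Lemma \ref{integration} is the usual Cauchy--Crofton estimate of tame geometry \cite{YC}. The prism identity is the classical reason why \v Cech theory does not depend on refinement maps. Fiberwise averaging is familiar from Haar systems and cut-off functions on Lie groupoids; see Crainic and Mestre \cite{CM}, who prove Morita invariance for measures on differentiable stacks. Aizenbud and Carmeli \cite{AC} obtain related homotopy equivalences, for relative de Rham complexes on Nash manifolds, by $\infty$-categorical methods.

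\subsection{Outline of the paper}

Section \ref{sec:stacks} recalls the language of Nash stacks. Section \ref{sec:measures} contains all of the analysis and concerns only manifolds. Section \ref{sec:complex} deduces the main result, Theorem \ref{main}. Smooth descent on manifolds, the starting point of \cite{S1,S2}, comes out as Corollary \ref{descent}.

\subsection{General notation}

\begin{itemize}
\item $F$ is a local field. In positive characteristic ``Nash'' means ``$F$-analytic'', as in \cite{S1}. Manifolds are Hausdorff and paracompact, and need not be equidimensional.
\item $\cS$ denotes Schwartz measures, $\cF$ Schwartz functions, and $p_!$ the push-forward of measures.
\item $\cK$ is the homotopy category of complexes of nuclear Fr\'echet spaces, with continuous chain maps and continuous homotopies. For non-Archimedean $F$ we use vector spaces without topology, and assertions of continuity are to be omitted.
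\end{itemize}

\section{Nash stacks}\label{sec:stacks}

\subsection{Presentations}

We consider stacks on the site of Nash $F$-manifolds with finite \'etale covers \cite[\S2.1]{S1}. A $1$-morphism $\fX\to\fY$ is \emph{smooth} if, for every Nash manifold $V$ over $\fY$, the stack $\fX\times_\fY V$ is a Nash manifold and its map to $V$ is a submersion. A \emph{presentation} is a smooth epimorphism $X\to\fX$ from a Nash manifold, and $\fX$ is a \emph{Nash stack} if it has one.

A morphism of manifolds over $\fX$ is a Nash map \emph{together with} a $2$-isomorphism between the two resulting maps to $\fX$. Let $\fX_\infty$ be the category whose objects are the manifolds smooth over $\fX$, and whose morphisms are the submersions over $\fX$.

\subsection{Products}

For $U,V\in\fX_\infty$ write $UV=U\times_\fX V$, and $U^n$ for the $n$-fold product over $\fX$. By the definition of the fiber product, $UV$ is a categorical product in the category of all manifolds over $\fX$. It is therefore unique up to a unique isomorphism respecting the projections, and maps between products can be described, and compared, factor by factor.

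The projection $UV\to U$ is a base change of $V\to\fX$. Hence it is a submersion, surjective if $V$ is a presentation. If $a:W\to U$ is a morphism of $\fX_\infty$, so is its base change $a\times1:WV\to UV$.

\section{Schwartz measures along a submersion}\label{sec:measures}

\subsection{Definitions}

For non-Archimedean $F$, the space $\cS(X)$ consists of the locally constant, compactly supported densities on $X$. For $F=\mathbb C$ it is the Schwartz space of the underlying real Nash manifold, so this case is included in the real one.

Let $F=\RR$. An \emph{affine} Nash manifold is one that can be realized as a closed Nash submanifold of some $\RR^N$; open semi-algebraic subsets of affine manifolds are affine. On an affine $X$, the \emph{Nash differential operators} form the algebra generated by Nash functions and Nash vector fields. The space $\cF(X)$ is defined by the seminorms $\sup|Df|$, with $D$ such an operator, and $\cS(X)=\cF(X)\,dx$ for any positive Nash density $dx$. For general $X$, take any finite affine open cover $(X_i)$. Then $\cS(X)$ is the image of $\bigoplus_i\cS(X_i)$ under extension by zero, with the quotient topology. See \cite{AG1} for these foundations.

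We use three elementary facts of semi-algebraic geometry \cite[Chapter 2]{BCR}.
\begin{enumerate}
\item[(A)] A set or function defined by a first-order formula from semi-algebraic data is semi-algebraic.
\item[(B)] A semi-algebraic set has finitely many connected components, and the finite fibers of a semi-algebraic map have bounded cardinality.
\item[(C)] A locally bounded semi-algebraic function on a closed semi-algebraic subset of $\RR^N$ is bounded by a polynomial.
\end{enumerate}
Continuity is not needed in (C): the supremum of the absolute value over the ball of radius $R$ is a semi-algebraic function of the single variable $R$, and so grows at most polynomially.

\subsection{Integration along the fibers}

In the next two lemmas $F=\RR$, and $p:X\to Y$ is a Nash submersion of constant relative dimension $d$ between closed Nash submanifolds $X\subset\RR^N$ and $Y\subset\RR^M$. Put
\[
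Ig(y)=\int_{X_y}g\,dv.
\]
For a $d$-element subset $J\subset\{1,\dots,N\}$, let $x_J:\RR^N\to\RR^d$ be the coordinate projection.

\begin{lemma}\label{integration}
There is a constant $C$ such that, for all $y$ and all continuous $g$,
\begin{equation}\label{fiberbound}
I|g|(y)\le C\sup_{x\in X_y}(1+|x|^2)^{d+1}|g(x)|.
\end{equation}
For each Nash differential operator $D$ on $Y$ there is one, $\tilde D$, on $X$ with $DIg=I\tilde Dg$ for all $g\in\cF(X)$. In particular, $I$ maps $\cF(X)$ continuously to $\cF(Y)$.
\end{lemma}

\begin{proof}
On $X_y$ we have $dv\le\sum_J|dx_J|$, where $dx_J$ is the pull-back of the standard volume form. On the part of $X_y$ where $dx_J\ne0$, the fibers of $x_J$ are discrete. By (B) they are finite, of cardinality bounded independently of $y$. Thus $X_y\cap\{|x|\le R\}$ has volume $O(R^d)$, uniformly in $y$. Summing over dyadic shells gives \eqref{fiberbound}.

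Let $\xi$ be a Nash vector field on $Y$. Its lift $\tilde\xi$ orthogonal to the fibers is Nash, and so is the divergence $\theta$ of $\tilde\xi$ along the fibers. For compactly supported $g$, the first variation formula for volume gives
\[
\xi Ig=I(\tilde\xi g+\theta g).
\]
Also $u\,Ig=I(p^*u\cdot g)$ for a function $u$ on $Y$. This produces $\tilde D$, with the required identity for $g\in C_c^\infty(X)$.

A general $g\in\cF(X)$ is the limit in $\cF(X)$ of $g_R(x)=\chi(x/R)g(x)$, where $\chi\in C_c^\infty(\RR^N)$ equals $1$ near $0$. By \eqref{fiberbound}, $DIg_R=I\tilde Dg_R$ converges uniformly to $I\tilde Dg$ for every $D$. Nash vector fields span the tangent spaces of $Y$, so $Ig$ is $C^\infty$ and $DIg=I\tilde Dg$.
\end{proof}

\begin{lemma}\label{gaussian}
Suppose that $p$ is surjective. Let $\gamma(x)=e^{-|x|^2}$, $\Gamma=I\gamma$ and $k=\gamma/p^*\Gamma$. Then $f\mapsto k\cdot p^*f$ maps $\cF(Y)$ continuously to $\cF(X)$.
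\end{lemma}

\begin{proof}
Let $m(y)=\min_{x\in X_y}|x|^2$. This function is upper semicontinuous because $p$ is open, and lower semicontinuous because $X$ is closed. Hence
\[
B=\{x\in X:\ |x|^2<m(p(x))+1\}
\]
is open and meets every fiber. Let $r(y)$ be the supremum of those $r\in(0,1]$ for which some $x_J(B\cap X_y)$ contains a cube of side $r$. At each point of $B$, some $(p,x_J)$ is a local diffeomorphism to $Y\times\RR^d$, so $1/r$ is locally bounded. By (A) and (C), both $m$ and $1/r$ are bounded by polynomials. Projections do not increase volume, so
\[
\Gamma(y)\ge e^{-m(y)-1}\,r(y)^d.
\]
For $x\in X_y$ put $s=|x|^2-m(y)\ge0$. For every $j\ge0$ we obtain
\begin{equation}\label{moments}
(1+|x|^2)^jk(x)\le(1+m(y))^j\,r(y)^{-d}\,(1+s)^je^{1-s}\le P_j(y)
\end{equation}
for some polynomial $P_j$.

Now let $D$ be a Nash differential operator on $Y$. Then $\tilde D\gamma=g\gamma$ for a Nash function $g$, so $D\Gamma/\Gamma=I(gk)$. By (C), \eqref{fiberbound} and \eqref{moments}, \emph{every $D\Gamma/\Gamma$ is bounded by a polynomial.}

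For a Nash vector field $\eta$ on $X$, the chain rule reads $\eta(p^*u)=\sum_i\eta(p_i)\,p^*(\xi_iu)$. Here $p_i$ are the coordinates of $p$, and $\xi_i$ are the orthogonal projections to $TY$ of the coordinate fields of $\RR^M$. By the Leibniz rule, every Nash derivative of $k\cdot p^*f$ is therefore a finite sum of terms
\[
g\,k\cdot p^*\Big(D_0f\cdot\frac{D_1\Gamma}{\Gamma}\cdots\frac{D_l\Gamma}{\Gamma}\Big),
\]
with the Nash function $g$ and the Nash operators $D_i$ independent of $f$. By (C), \eqref{moments} and the previous paragraph, such a term is bounded by $\sup_Y|P\,D_0f|$ for a polynomial $P$. This is a seminorm of $\cF(Y)$.
\end{proof}

\subsection{Averaging kernels}

From now on $F$ is arbitrary.

\begin{definition}
An \emph{averaging kernel} for a surjective Nash submersion $p:X\to Y$ is a Borel family $(\kappa_y)_{y\in Y}$ of probability measures on the fibers with the following property. For every Nash map $t:T\to Y$, the formula
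\begin{equation}\label{lift}
\mu\longmapsto\int_T\delta_z\otimes\kappa_{t(z)}\,d\mu(z)
\end{equation}
defines a continuous map $\cS(T)\to\cS(T\times_YX)$.
\end{definition}

An averaging kernel pulls back to one for any base change of $p$.

\begin{proposition}\label{kernel}
For every Nash submersion $p:X\to Y$, push-forward is a continuous map $p_!:\cS(X)\to\cS(Y)$. If $p$ is surjective, it has an averaging kernel.
\end{proposition}

\begin{proof}
Let $F=\RR$. Cover $X$ by finitely many connected affine open sets $X_i$, each mapping into an affine open subset of $Y$. On each of them $p_!(g\,dv\,dy)=Ig\,dy$, so the first assertion follows from Lemma \ref{integration}.

Let $p$ be surjective. Choose integers $n_i\ge0$ so that $X'=\bigsqcup_iX_i\times\RR^{n_i}$ has constant relative dimension over $Y$. By the first assertion, applied to $T\times_YX'\to T\times_YX$, a kernel for $X'\to Y$ pushes forward to a kernel for $p$. We may thus assume that $X$ is closed in $\RR^N$ and of constant relative dimension. Define $\kappa$ by \eqref{gauss}.

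By the definition of $\cS(T)$, it suffices to check \eqref{lift} for $T$ affine, say closed in $\RR^M$. Then $T\times_YX$ is a closed Nash submanifold of $\RR^{M+N}$, and its fiber over $z\in T$ is $\{z\}\times X_{t(z)}$. The normalized Gaussian on that fiber is $\delta_z\otimes\kappa_{t(z)}$, since the factor $e^{-|z|^2}$ cancels. So the assertion is Lemma \ref{gaussian} for $T\times_YX\to T$.

Let $F$ be non-Archimedean, with ring of integers $\mathfrak o$. Locally on $X$, the map $p$ is a coordinate projection between products of balls, which gives the first assertion. If $p$ is surjective, partition $Y$ into compact open sets $Y_\alpha$ so small that there are open analytic embeddings $Y_\alpha\times\mathfrak o^{d_\alpha}\to X$ over $Y$. For $y\in Y_\alpha$, let $\kappa_y$ be the Haar probability measure on $\{y\}\times\mathfrak o^{d_\alpha}$. The support of $\mu\in\cS(T)$ meets only finitely many $t^{-1}(Y_\alpha)$, so \eqref{lift} is locally constant and compactly supported.
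\end{proof}

\section{The Schwartz complex}\label{sec:complex}

\subsection{Sections and prisms}

Let $\fX$ be a Nash stack. For $U\in\fX_\infty$, let $C(U)$ be the complex with
\[
C_n(U)=\cS(U^{n+1})\quad(n\ge0),\qquad\partial=\sum_{i=0}^n(-1)^i\pi_{i,!},
\]
where $\pi_i$ omits the $i$-th factor. For a presentation, this is \eqref{complex}. A morphism $a:W\to U$ of $\fX_\infty$ induces a chain map $a_!:C(W)\to C(U)$.

\begin{lemma}\label{splitting}
Let $p:W\to U$ be a surjective morphism of $\fX_\infty$. An averaging kernel $\kappa$ for $p$ determines a continuous chain map $\sigma:C(U)\to C(W)$ with $p_!\sigma=1$.

Let $a:U'\to U$ be a morphism of $\fX_\infty$, let $a':U'\times_UW\to W$ be its base change, and let $\sigma'$ be determined by the pull-back of $\kappa$. Then $\sigma a_!=a'_!\sigma'$.
\end{lemma}

\begin{proof}
If $z\in U^{n+1}$ has projections $z_0,\dots,z_n\in U$, the fiber of $W^{n+1}\to U^{n+1}$ over $z$ is the ordinary product $W_{z_0}\times\dots\times W_{z_n}$. Set
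\[
\sigma\mu=\int_{U^{n+1}}\delta_z\otimes\kappa_{z_0}\otimes\dots\otimes\kappa_{z_n}\,d\mu(z).
\]
This is a composite
\[
\cS(U^{n+1})\to\cS(WU^n)\to\dots\to\cS(W^{n+1})
\]
of maps of the form \eqref{lift}, hence continuous. Each $\kappa_{z_i}$ has mass one, so $p_!\sigma=1$. For the same reason $\pi_{i,!}\sigma=\sigma\pi_{i,!}$: the $i$-th factor integrates to one, and the other factors depend only on $\pi_i(z)$. Finally, $a'$ identifies the fiber over $z'\in(U')^{n+1}$ with the fiber over $a(z')$, and it matches their product measures. This gives the last identity.
\end{proof}

In particular, $p_!$ can be cancelled from the right in $\cK$ whenever $p$ is surjective.

\begin{lemma}\label{prism}
For $Y\in\fX_\infty$, the two projections $\pr_1,\pr_2:YY\to Y$ induce the same morphism $C(YY)\to C(Y)$ in $\cK$.
\end{lemma}

\begin{proof}
For $0\le i\le n$ define $h_i:(YY)^{n+1}\to Y^{n+2}$ by
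\[
h_i\big((y_0,y_0'),\dots,(y_n,y_n')\big)=(y_0,\dots,y_i,y_i',\dots,y_n').
\]
It is a projection onto distinct factors, hence a submersion. Thus $h=\sum_i(-1)^ih_{i,!}$ is a continuous map $C_n(YY)\to C_{n+1}(Y)$. We have
\[
\pi_jh_i=h_{i-1}\pi_j\ \ (j<i),\qquad
\pi_jh_i=h_i\pi_{j-1}\ \ (j>i+1),\qquad
\pi_ih_i=\pi_ih_{i-1}\ \ (i\ge1).
\]
So all terms of $\partial h+h\partial$ cancel in pairs, except those coming from $\pi_0h_0=\pr_2$ and $\pi_{n+1}h_n=\pr_1$. This leaves $\partial h+h\partial=\pr_{2,!}-\pr_{1,!}$.
\end{proof}

\subsection{Independence of the presentation}

\begin{theorem}\label{main}
Let $\fX$ be a Nash stack.
\begin{enumerate}
\item[(a)] For any presentations $X,Y$ of $\fX$ there is a unique morphism $c_{X,Y}:C(X)\to C(Y)$ in $\cK$ such that
\begin{equation}\label{span}
c_{X,Y}\,a_!=b_!\quad\text{for every diagram }X\xleftarrow{a}W\xrightarrow{b}Y\text{ in }\fX_\infty.
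\end{equation}
\item[(b)] One has $c_{X,X}=1$ and $c_{Y,Z}\,c_{X,Y}=c_{X,Z}$. Hence the complexes of all presentations are canonically homotopy equivalent, and define an object $\cS_\bullet(\fX)$ of $\cK$.
\item[(c)] The object $\cS_\bullet(\fX)$ is functorial for smooth $1$-morphisms of Nash stacks, and $2$-isomorphic $1$-morphisms induce the same morphism in $\cK$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $p,q$ be the projections of $XY$ to $X$ and $Y$. As $p$ is surjective, Proposition \ref{kernel} and Lemma \ref{splitting} give a section $\sigma$ of $p_!$. Condition \eqref{span} for $W=XY$ forces $c_{X,Y}=q_!\sigma$, which proves uniqueness.

Now take any $X\xleftarrow{a}W\xrightarrow{b}Y$. The base change of $p$ along $a$ is the projection $p':WY\to W$; let $\sigma'$ be the corresponding section of $p'_!$. On $WY$ we have $q\circ(a\times1)=\pr_2\circ(b\times1)$ and $\pr_1\circ(b\times1)=b\circ p'$. By Lemmas \ref{splitting} and \ref{prism}, the following holds in $\cK$:
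\begin{equation}\label{key}
q_!\sigma a_!=q_!(a\times1)_!\sigma'=\pr_{2,!}(b\times1)_!\sigma'=\pr_{1,!}(b\times1)_!\sigma'=b_!p'_!\sigma'=b_!.
\end{equation}

(b) Taking $a=b=1$ gives $c_{X,X}=1$. Let $p_X,p_Y,p_Z$ be the projections of $XYZ$. Then
\[
c_{Y,Z}\,c_{X,Y}\,p_{X,!}=c_{Y,Z}\,p_{Y,!}=p_{Z,!}=c_{X,Z}\,p_{X,!},
\]
and we cancel $p_{X,!}$.

(c) Let $\phi:\fX\to\fY$ be smooth. The functor $\phi^*V=\fX\times_\fY V$ from $\fY_\infty$ to $\fX_\infty$ preserves presentations, products and surjections. The submersions $(\phi^*V)^{n+1}=\phi^*(V^{n+1})\to V^{n+1}$ give a chain map $\phi_V:C(\phi^*V)\to C(V)$, natural in $V$. Define $\cS_\bullet(\phi)$ to be $\phi_Y$, for a presentation $Y$ of $\fY$.

Let $Y'$ be another presentation, and $a,b$ the projections of $W=YY'$. Naturality and \eqref{span} give
\[
c_{Y,Y'}\,\phi_Y\,(\phi^*a)_!=b_!\,\phi_W=\phi_{Y'}\,(\phi^*b)_!=\phi_{Y'}\,c_{\phi^*Y,\phi^*Y'}\,(\phi^*a)_!.
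\]
Cancelling $(\phi^*a)_!$ shows that $\cS_\bullet(\phi)$ does not depend on $Y$.

Finally, there are natural isomorphisms $\mathrm{id}^*V\simeq V$ and $(\psi\phi)^*V\simeq\phi^*\psi^*V$, and a $2$-isomorphism $\phi\simeq\phi'$ gives $\phi^*V\simeq\phi'^*V$. All of them commute with the projections to $V$. By \eqref{span} with $a=1$, an isomorphism of presentations induces the canonical map $c$. So $\cS_\bullet$ respects identities, composition and $2$-isomorphisms.
\end{proof}

The cone of a homotopy equivalence is contractible, hence strictly exact. The theorem therefore also gives the original statement \cite[Theorem 3.3.1]{S1} in the derived category.

\begin{corollary}\label{descent}
For a surjective Nash submersion $p:X\to Y$, the complex
\[
\cdots\to\cS(X\times_YX)\to\cS(X)\xrightarrow{p_!}\cS(Y)\to0
\]
has a continuous contracting homotopy.
\end{corollary}

\begin{proof}
Both $X$ and $Y$ present the stack $Y$, so $p_!=c_{X,Y}$ is a homotopy equivalence $C(X)\to C(Y)$. Every term of $C(Y)$ is $\cS(Y)$, and the differential leaving degree $n\ge1$ is $0$ for $n$ odd and $1$ for $n$ even. Hence the projection of $C(Y)$ onto its term of degree zero is a homotopy equivalence. The displayed complex is, up to signs, the cone of the composite.
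\end{proof}

\begin{remark}
The map $c_{X,Y}$ agrees with the equivalence of \cite{S2}. The latter is $e_Ye_X^{-1}$, where $e_X,e_Y$ are the two augmentations of the total complex of $(\cS(X^iY^j))_{i,j\ge1}$. The Alexander--Whitney map from $C(XY)$ to this total complex is the sum of the push-forwards to $(x_0,\dots,x_i,y_i,\dots,y_n)$. Its composites with $e_X$ and $e_Y$ are $p_!$ and $q_!$. Thus $e_Ye_X^{-1}p_!=q_!$, and this equation determines $c_{X,Y}$.
\end{remark}

\begin{thebibliography}{AG3}

\bibitem[AC]{AC} A.~Aizenbud and S.~Carmeli, \emph{Relative de Rham theory on Nash manifolds}, arXiv:2105.12417.

\bibitem[AG1]{AG1} A.~Aizenbud and D.~Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. (2008); arXiv:0704.2891.

\bibitem[AG2]{AG2} A.~Aizenbud and D.~Gourevitch, \emph{De-Rham theorem and Shapiro lemma for Schwartz functions on Nash manifolds}, Israel J. Math. 177 (2010); arXiv:0802.3305.

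\bibitem[AG3]{AG3} A.~Aizenbud and D.~Gourevitch, \emph{Generalized Harish-Chandra descent, Gelfand pairs and an Archimedean analog of Jacquet--Rallis' theorem}, with an appendix by the authors and E.~Sayag, Duke Math. J. 149 (2009); arXiv:0812.5063.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[CM]{CM} M.~Crainic and J.~N.~Mestre, \emph{Measures on differentiable stacks}, arXiv:1603.01673.

\bibitem[S1]{S1} Y.~Sakellaridis, \emph{The Schwartz space of a smooth semi-algebraic stack}, Selecta Math. 22 (2016); arXiv:1505.02169.

\bibitem[S2]{S2} Y.~Sakellaridis, \emph{Erratum to: The Schwartz space of a smooth semi-algebraic stack}, appended to arXiv:1505.02169.

\bibitem[YC]{YC} Y.~Yomdin and G.~Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

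\end{document}
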